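\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\sd}{def}
\DeclareMathOperator{\sgn}{sgn}

\title{Matrix Product States and de Finetti Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrix product states (MPS) are the standard model for one-dimensional quantum systems. To refute such a model from local measurements, one needs constraints that hold for all mixtures of MPS of a given bond dimension $D$. Navascu\'es and V\'ertesi built a hierarchy of such constraints from the polynomial identities of $D\times D$ matrices. They observed that it is complete for $D=1$ and $D=\infty$, and left the other cases open.

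We prove that it is complete for every $D$. Our results are (1) a \emph{finite de Finetti theorem}: any state on $N$ sites of dimension $d$ supported on the linear span of homogeneous MPS has its averaged $k$-site marginal within $C_Dk(d/N)^{1/88}$ of a mixture of infinite MPS of the \emph{same} bond dimension; (2) an exact characterization of these mixtures by matrix identities; and (3) a sequence of eigenvalue problems converging from below, at a polynomial rate, to the least energy density attainable with bond dimension $D$. We also prove a classical analogue of (2) for processes of finite rank.
\end{abstract}

\section{Introduction}

This paper concerns the problem of \emph{falsifying} a tensor network model. Given local expectation values on a long spin chain, we would like to certify that no mixture of matrix product states of bond dimension $D$ could have produced them. Variational algorithms cannot do this, since they explore the model from the inside. Rank conditions cannot do it either, since mixing destroys them. Two lines of earlier work meet in this problem, one on matrix product states and one on de Finetti theorems.

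The theory of translation-invariant matrix product states was founded by Fannes, Nachtergaele and Werner (1992); see also P\'erez-Garc\'ia et al.\ (2007). The amplitudes of such a state are traces of words in a fixed tuple of $D\times D$ matrices. Werner (2006) observed that the linear span $X_N$ of these states on $N$ sites is the annihilator of the degree $N$ polynomial identities of $D\times D$ matrices, and that its dimension grows polynomially in $N$. The span with periodic boundary conditions was studied by De Lazzari, Motwani and Seynnaeve (2022).

When $D=1$, the identities are generated by commutators and $X_N$ is the symmetric subspace. The quantum de Finetti theorem of St{\o}rmer (1969) and Hudson and Moody (1976) then says that a state with all its marginals supported on these subspaces is a mixture of pure product states. Finite versions are due to K\"onig and Renner (2005) and to Christandl et al.\ (2007), who obtain an error $O(dk/N)$ on $k$ sites. Such theorems underlie the separability hierarchy of Doherty, Parrilo and Spedalieri (2004). Derksen, Johnston and Lovitz (2024) extended that hierarchy to the convex hull of any variety of pure states, including MPS of a fixed length. Their hierarchy takes many symmetric copies of the whole system, so it does not address a single chain of growing length.

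For a single chain, Navascu\'es and V\'ertesi (2018) proposed a hierarchy of semidefinite programs over states supported on $X_N$, and used it to compute \emph{bond dimension witnesses}. At the end of their Section~3 they ask whether it is complete, that is, whether it eventually rejects every state that is not a mixture of infinite MPS of bond dimension $D$. They note that it is for $D=1$ and $D=\infty$, and leave the intermediate values open. We know of no later progress on this question.

In Section~\ref{sec-main} we answer it affirmatively, using only the support condition. For every state $\rho$ supported on $X_N$ we find a mixture $\omega$ of infinite MPS of bond dimension $D$ such that
$$\|\bar\rho_k-\omega_k\|_1\le C_D\,k\,(d/N)^{1/88}.$$
Here $\bar\rho_k$ is the marginal on $k$ consecutive sites, averaged over their position. The exponent does not depend on $D$, and we have not tried to optimize it.

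The proof rests on two lemmas. Section~\ref{sec-schmidt} shows that, on short windows, $\rho$ is close to a mixture of pure states of Schmidt rank at most $D$. Section~\ref{sec-round} shows that an almost stationary process with an almost $D$-dimensional memory is close to an infinite MPS. The two are joined by inserting blank sites into the chain in superposition, which turns a bound on the Schmidt rank at one cut into a memory that is almost stationary.

Section~\ref{sec-app} gives applications to energy minimization and to classical processes of finite rank, along with a limit on how far the exponent can be improved.

\section{Definitions}

{\bf Conventions:} The bond dimension $D\ge1$ is fixed throughout, and $r:=D^2$. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending \emph{only} on $D$. Hilbert spaces are finite-dimensional, and random states take finitely many values. The trace norm is $\|\cdot\|_1$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. For a family of operators, $\|T\|_2^2:=\sum_i\|T_i\|_2^2$.

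\subsection{Homogeneous matrix product states and their span}

For a tuple of operators $A=(A_i)$ and a word $w=w_1\cdots w_n$, we write $|w|=n$ and $A_w=A_{w_n}\cdots A_{w_1}$.

\begin{defn}
Given an alphabet of size $q$ and $D\times D$ complex matrices $A_i$ and $Y$, the {\bf homogeneous MPS} on $N$ sites is
$$\Gamma_N(A,Y):=\sum_{|w|=N}\tr(YA_w)\ket w\in(\CC^q)^{\otimes N}.$$
We write $X_N(q)$, or $X_N$, for the linear span of these vectors as $A$ and $Y$ vary.
\end{defn}

For a state $\rho$ on $N$ sites, $\rho_I$ denotes its marginal on an interval $I$. Its {\bf averaged marginal} is
$$\bar\rho_k:=\frac1{N-k+1}\sum_{s=0}^{N-k}\rho_{[s+1,s+k]}.$$
The second part of the next lemma is a form of the Capelli identity for $D\times D$ matrices.

\begin{lem}\label{res-cap}
Let $\rho$ be supported on $X_N$. Its marginal on any interval of length $n$ is supported on $X_n$. Moreover, $\rho$ is annihilated by the antisymmetrizer of any $r+1$ disjoint intervals of length $n$.
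\end{lem}

\begin{proof}
We have $\tr(YA_{uzv})=\tr(A_uYA_v\,A_z)$. Hence, for any interval of length $n$, the vector $\Gamma_N(A,Y)$ lies in the tensor product of $S:=\{\Gamma_n(A,Y')\mid Y'\in\CC^{D\times D}\}$ with the other sites. Now $S\subseteq X_n$, and $\bigwedge^{r+1}S=0$ because $\dim S\le r$. Both claims follow by linearity.
\end{proof}

\subsection{Infinite matrix product states and models}

\begin{defn}
An {\bf infinite MPS}, or iMPS, is given by $D\times D$ matrices $A_1,\dots,A_d$ and a density matrix $\sigma$ such that
$$\sum_iA_i^*A_i=1,\qquad \sum_iA_i\sigma A_i^*=\sigma.$$
It is the translation-invariant state of the infinite chain whose $k$-site marginals are
$$\omega_k=\sum_{|u|=|v|=k}\tr(A_u\sigma A_v^*)\,\ket u\bra v.$$
A state has an {\bf iMPS model} if it is an average of such states over a probability measure on the compact set of pairs $(A,\sigma)$. We write $\cM_k$ for the compact convex set of $k$-site marginals of states with an iMPS model.
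\end{defn}

Up to transposing the matrices, these are the iMPS of Navascu\'es and V\'ertesi. Smaller bond dimensions are included, by adding a direct summand on which $\sigma$ vanishes. The marginal $\omega_N$ of an iMPS is the sum of the operators $\psi\psi^*$ over the vectors $\psi=\Gamma_N(A,\sigma^{1/2}\ket b\bra a)$, so it is supported on $X_N$.

\subsection{Tails and Schmidt defects}

For $B\ge0$ with eigenvalues $\lambda_1(B)\ge\lambda_2(B)\ge\cdots$, padded with zeros, let
$$\tail_j(B):=\sum_{i>j}\lambda_i(B)=\min_Q\tr((1-Q)B),$$
where $Q$ ranges over orthogonal projections of rank at most $j$. This function is homogeneous and concave. In particular, conditioning a state on more information never increases its expected tail. Also, if $B=B_1+B_2$ with $B_1,B_2\ge0$ and $B_1$ of rank at most $j$, then $\tail_j(B)\le\tr B_2$.

\begin{defn}
The {\bf Schmidt defect} of a bipartite state $\rho$ is
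$$\sd(\rho):=\inf\ \EE\,\tail_D(\tr_1\psi\psi^*),$$
where the infimum is over random unit vectors $\psi$ with $\EE\,\psi\psi^*=\rho$.
\end{defn}

The defect is convex, is at most $1$, and is unchanged if we trace out the second factor instead of the first. We will also use the fact that, for vectors of norm at most $1$,
\begin{equation}\label{eqn-gram}
\|\tr_1\xi\xi^*-\tr_1\xi'\xi'^*\|_1\le2\|\xi-\xi'\|.
\end{equation}

\section{A de Finetti theorem for $X_N$}\label{sec-main}

\begin{thm}[De Finetti Theorem for MPS]\label{res-main}
For every $D$ there is a constant $C_D$ with the following property. For all $d,N\ge1$ and every state $\rho$ supported on $X_N(d)$, there is a finite mixture $\omega$ of iMPS of bond dimension $D$ such that
$$\|\bar\rho_k-\omega_k\|_1\le C_D\,k\,(d/N)^{1/88}\qquad\text{for all }1\le k\le N.$$
\end{thm}

Level $N$ of the Navascu\'es--V\'ertesi hierarchy accepts a $k$-site state if it extends to an $N$-site state $\rho$ which
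\begin{itemize}
\item[(i)] is supported on $X_N$,
\item[(ii)] lies in the linear span of $\cM_N$, and
\item[(iii)] satisfies certain positive partial transpose conditions built from central polynomials.
\end{itemize}
Condition (ii) makes the marginals of $\rho$ on all intervals of length $k$ equal, so the accepted state is $\bar\rho_k$. We will not need (iii).

\begin{cor}[Completeness]\label{res-complete}
A $k$-site state at trace norm distance $\delta>0$ from $\cM_k$ is rejected at every level $N\ge k$ with $N>d(C_Dk/\delta)^{88}$. A translation-invariant state $\omega$ of the infinite chain has an iMPS model if and only if $\omega_N$ is supported on $X_N$ for every $N$.
\end{cor}

\begin{proof}
The first claim is immediate from Theorem~\ref{res-main}, and we have already seen the ``only if'' part of the second. For the converse, apply the theorem to each $\omega_N$. The resulting measures on pairs $(A,\sigma)$ have a weakly convergent subsequence. Marginals are continuous in $(A,\sigma)$, so the limit measure reproduces every $\omega_k$.
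\end{proof}

The rest of this section derives Theorem~\ref{res-main} from two lemmas, which are proved in Sections~\ref{sec-schmidt} and~\ref{sec-round}.

\subsection{The two main lemmas}

\begin{lem}[Schmidt Rank Lemma]\label{res-schmidt}
Let $L\ge2$ and $N\ge qL^{22}$, and let $\rho$ be a state supported on $X_N(q)$. With respect to the cut in the middle of $2L$ sites,
$$\sd(\bar\rho_{2L})\lesssim L^{-1/2}.$$
\end{lem}

For operators $K_1,\dots,K_d$ on a Hilbert space with $\sum_iK_i^*K_i\le1$, define the \emph{transfer map} and the \emph{output maps} by
$$\cE(\tau):=\sum_iK_i\tau K_i^*,\qquad\Phi_k(\tau):=\sum_{|u|=|v|=k}\tr(K_u\tau K_v^*)\,\ket u\bra v.$$

\begin{lem}[Rounding Lemma]\label{res-round}
Let $\tau$ be a state and put $\theta:=\|\cE(\tau)-\tau\|_1+\tail_D(\tau)$. There is an iMPS $\omega$ of bond dimension $D$ such that $\|\Phi_k(\tau)-\omega_k\|_1\lesssim k\sqrt\theta$ for all $k\ge1$.
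\end{lem}

A bound on Schmidt ranks is not enough by itself: any basis vector has Schmidt rank $1$ at every cut, but may be far from every iMPS. We therefore apply Lemma~\ref{res-schmidt} to a different chain.

\subsection{Inserting blanks}

Add a \emph{blank} letter $0$ to the alphabet $\{1,\dots,d\}$. It will stand for the identity matrix, a device that Navascu\'es and V\'ertesi (2018, Section~4) use to homogenize moment matrices. Write $\hat x$ for the word $x$ with its blanks deleted. For a blank-free word $w$ with $|w|\le n$, put
$$\ket w_n:=\binom n{|w|}^{-1/2}\sum_{|x|=n,\ \hat x=w}\ket x.$$
These vectors are an orthonormal basis of the space $F_n\subseteq(\CC^{d+1})^{\otimes n}$ of vectors whose amplitude at $x$ depends only on $\hat x$.

Let $\rho$ be a state supported on $X_N(d)$. Let $V$ be the isometry $\ket w\mapsto\ket w_{2N}$ on $(\CC^d)^{\otimes N}$, and put $\rho':=V\rho V^*$.

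\begin{prop}\label{res-blank}
The state $\rho'$ is supported on $X_{2N}(d+1)$, and its marginal on any interval of length $n$ is supported on $F_n$.
\end{prop}

\begin{proof}
Extend a tuple $A$ by $A_0=z\cdot1$. The homogeneous MPS of the extended tuple on $2N$ sites is a polynomial in $z$ with values in $X_{2N}(d+1)$. Its coefficient of $z^N$ is a nonzero multiple of $V\Gamma_N(A,Y)$, which proves the first claim. For the second, fixing the letters outside an interval of length $n$ sends $F_{2N}$ into $F_n$.
\end{proof}

Fix $L$ with $8\le L\le N$. On $F_L$, let $K_i$ delete an initial letter $i$: it sends $\ket{iw}_L$ to $\ket w_L$ and the other basis vectors to $0$. Then $\sum_iK_i^*K_i\le1$. These are the shifts used to realize a process from its Hankel matrix (Carlyle and Paz, 1971).

\begin{prop}\label{res-shift}
Let $\psi$ be any random unit vector such that $\EE\,\psi\psi^*$ is the averaged $2L$-site marginal of $\rho'$. Let $\tau$ be the marginal of $\psi$ on its last $L$ sites. Then $\tau$ is supported on $F_L$, and
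\begin{itemize}
\item[(a)] $\EE\,\|\cE(\tau)-\tau\|_1\lesssim L^{-1/2}$,
\item[(b)] $\|\EE\,\Phi_k(\tau)-\bar\rho_k\|_1\lesssim 1/L+L/N$ for $1\le k\le L/4$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{res-blank}, $\psi\in F_{2L}\subseteq F_L\otimes F_L$. If the amplitude of $\psi$ at $x$ is $\varphi(\hat x)$, then its coordinates in the basis $\ket u_L\ket v_L$ are
\begin{equation}\label{eqn-hankel}
\psi(u,v)=\binom L{|u|}^{1/2}\binom L{|v|}^{1/2}\varphi(uv).
\end{equation}
We set $\psi(u,v)=0$ if $|u|>L$ or $|v|>L$.

(a) Put
$$W:=\sum_{u,v}|\psi(u,v)|^2\,\frac{(|u|-L/2)^2+(|v|-L/2)^2+1}{L^2}.$$
In $\rho'$, the non-blank sites form a uniformly random $N$-element subset of the $2N$ sites. The number of them in a given interval of length $L$ is hypergeometric, with mean $L/2$ and variance at most $L/4$. Hence $\EE\,W\le1/L$.

Consider the vectors $\xi(u,i,v):=\psi(u,iv)$ and $\xi'(u,i,v):=\psi(ui,v)$, where $1\le i\le d$. Tracing out $(u,i)$ from $\xi$ gives $\cE(\tau)$. Tracing it out from $\xi'$ gives $\tau$ minus the contribution of the empty left word, which is a positive operator of trace at most $4W$.

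To compare $\xi$ and $\xi'$, write $a=|u|$ and $b=|iv|$. If both lie in $[L/4,3L/4]$, then by \eqref{eqn-hankel} the entry $\xi'(u,i,v)$ is $\xi(u,i,v)$ times
$$\left(\frac{L-a}{a+1}\cdot\frac b{L-b+1}\right)^{1/2}=1+O\!\left(\frac{|a-L/2|+|b-L/2|+1}L\right).$$
These entries contribute $O(W)$ to $\|\xi-\xi'\|^2$. Every other entry of $\xi$ or $\xi'$ is a coordinate of $\psi$ at which one of the two lengths differs from $L/2$ by at least $L/4-1\ge L/8$. Each coordinate of $\psi$ occurs at most once in each vector, so these entries also contribute $O(W)$. By \eqref{eqn-gram}, $\|\cE(\tau)-\tau\|_1\lesssim\sqrt W+W$, and taking expectations proves (a).

(b) Choose the $N$ non-blank sites uniformly at random, and independently choose $c$ uniformly in $\{L,\dots,2N-L\}$. Let $s$ be the number of non-blank sites among the first $c$, and $\ell$ the number among the next $L$. For $|w|=N$ and fixed $c$,
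$$V\ket w=\sum_{s,\ell}\Pr(s,\ell\mid c)^{1/2}\,\ket{w_1\cdots w_s}_c\,\ket{w_{s+1}\cdots w_{s+\ell}}_L\,\ket{w_{s+\ell+1}\cdots w_N}_{2N-c-L}.$$
The two outer factors determine $(s,\ell)$, so tracing them out removes all cross terms. Thus $\EE\,\tau=\EE\,\rho_{[s+1,s+\ell]}$, where an $\ell$-site state is regarded as a state on the span of the words of length $\ell$ in $F_L$. The map $\Phi_k$ sends $\rho_{[s+1,s+\ell]}$ to $\rho_{[s+1,s+k]}$ if $\ell\ge k$, and to $0$ otherwise. By Chebyshev's inequality, $\Pr(\ell<k)\le4/L$.

If $c$ were uniform in $\{0,\dots,2N\}$, then marking the cut would give a uniformly random arrangement of $N$ non-blanks, $N$ blanks and one marker. In that case $s$ would be uniform in $\{0,\dots,N\}$. So the actual law of $s$ is within $O(L/N)$ in total variation of the uniform law on $\{0,\dots,N-k\}$, which proves (b).
\end{proof}

\subsection{Deriving the De Finetti Theorem}

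Let $L:=\lfloor(N/d)^{1/22}\rfloor$. We may assume $L\ge8$, since otherwise the theorem holds with any $\omega$ once $C_D$ is large. We have $2N\ge(d+1)L^{22}$, so the Schmidt Rank Lemma applies to $\rho'$. It lets us choose $\psi$ in Proposition~\ref{res-shift} with $\EE\,\tail_D(\tau)\lesssim L^{-1/2}$.

By Proposition~\ref{res-shift}(a), the quantity $\theta$ of the Rounding Lemma then satisfies $\EE\,\theta\lesssim L^{-1/2}$. Round each $\tau$ to an iMPS, and let $\omega$ be their average. For $k\le L/4$, Proposition~\ref{res-shift}(b) gives
$$\|\bar\rho_k-\omega_k\|_1\lesssim\frac1L+\frac LN+k\,\EE\sqrt\theta\lesssim kL^{-1/4}\lesssim k\,(d/N)^{1/88}.$$
For $k>L/4$ the same bound holds because the left side is at most $2$. This proves Theorem~\ref{res-main}, given the two lemmas. \qed

\section{From the Capelli identity to Schmidt rank}\label{sec-schmidt}

Here we prove the Schmidt Rank Lemma. By measuring distant blocks of the chain, we first arrange that every interval in one block has a marginal of rank approximately at most $D^2$. We then measure inside the block to make the two ends of an interval nearly independent. Their ranks multiply, so one of them is approximately at most $D$.

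\subsection{Learning a support}

The next lemma uses the square root measurement of Hausladen and Wootters (1994), together with the description of rank by Young diagrams that is familiar from rank testing (O'Donnell and Wright, 2015). For the representation theory, see Fulton and Harris (1991).

\begin{lem}\label{res-learn}
Let $\Theta$ be a permutation-invariant state on $\cH^{\otimes(n+1)}$ that is annihilated by the antisymmetrizer of any $r+1$ factors. Let $\tau$ be its marginal on one factor, and let $P$ be a projection on $\cH$ of rank $p$. There is a measurement of the first $n$ factors whose conditional states $\tau_y$ on the last factor satisfy
$$\EE\,\tail_r(\tau_y)\le\tr((1-P)\tau)+\frac{r^2p}{n+1}.$$
\end{lem}

\begin{proof}
If $p\le r$ no measurement is needed, so assume $p>r$. Let $G_s:=\int Q^{\otimes s}\,dQ$, where $dQ$ is the invariant probability measure on the rank $r$ projections $Q\le P$. By Carath\'eodory's theorem, we may replace $dQ$ by a finitely supported measure with the same $G_1,\dots,G_{n+1}$.

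By Schur--Weyl duality, $G_s$ is a scalar on the component of $(P\cH)^{\otimes s}$ with Young diagram $\lambda$. Taking traces and using the hook content formula, this scalar is
\begin{equation}\label{eqn-content}
\frac{\dim\mathbb S_\lambda(\CC^r)}{\dim\mathbb S_\lambda(\CC^p)}=\prod_{(i,j)\in\lambda}\frac{r+j-i}{p+j-i}.
\end{equation}
It is positive exactly when $\lambda$ has at most $r$ rows. A permutation-invariant state annihilated by the antisymmetrizers is supported on these components, since the irreducible representation of any other diagram contains the sign representation of $S_{r+1}$.

Measure $\{P,1-P\}$ on each of the first $n$ factors. If exactly $s-1$ of them give $P$, measure those factors with the effects
$$G_{s-1}^{-1/2}\,Q^{\otimes(s-1)}\,G_{s-1}^{-1/2}\,dQ,$$
and record $Q$. The inverse is taken on the support of $G_{s-1}$, whose complement has probability zero. It suffices to show that the last factor is then found in the range of $P-Q$ with probability at most $r^2p/(n+1)$.

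For this we may also measure $\{P,1-P\}$ on the last factor. Let $J$ be the set of all factors giving $P$, and condition on a value of $J$ that contains the last factor and has size $s$. The state on $J$ is still permutation-invariant and annihilated by the antisymmetrizers. The last factor passes the test $Q$ with probability equal to the expectation of $G_{s-1}^{-1/2}G_sG_{s-1}^{-1/2}$.

Let $\lambda$ be the diagram of all $s$ factors, and put $l_i:=\lambda_i+r-i$ for $1\le i\le r$. The diagram of the first $s-1$ factors is $\lambda-e_i$ for some row $i$. By \eqref{eqn-content}, the operator above then has eigenvalue $l_i/(l_i+p-r)\ge1-p/l_i$. Let
$$f^\lambda=s!\,\prod_{i<j}(l_i-l_j)\Big/\prod_il_i!$$
be the dimension of the irreducible representation of $S_s$. By permutation invariance, the probability of row $i$ given $\lambda$ is
$$\frac{f^{\lambda-e_i}}{f^\lambda}=\frac{l_i}s\prod_{j\ne i}\Big(1-\frac1{l_i-l_j}\Big)\le\frac{l_i}s\prod_{j<i}\Big(1+\frac1{i-j}\Big)\le\frac{r\,l_i}s.$$
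Summing over the rows, the test fails with conditional probability at most $r^2p/s$. Finally, given $|J|=s$, the last factor belongs to $J$ with probability $s/(n+1)$.
\end{proof}

To keep $p$ small, we learn supports one site at a time, as in the MPS tomography of Cramer et al.\ (2010).

\begin{prop}\label{res-intervals}
Let $\rho$ be a state supported on $X_{nm}(q)$, divided into $n$ consecutive blocks of $m$ sites. The average of the $n$ block marginals is the mean of a random pure state $\Psi$ such that
$$\EE\,\tail_r(\Psi_I)\le r^3qm^3/n\qquad\text{for every interval }I\subseteq[1,m].$$
\end{prop}

\begin{proof}
Average $\rho$ over all permutations of the blocks. The marginal of the last block is now the state we wish to decompose. The new state is permutation-invariant. By Lemma~\ref{res-cap} it is also annihilated, for every interval $I$, by the antisymmetrizer of the copies of $I$ in any $r+1$ blocks. If we measure and discard some blocks, the conditional state of the others keeps both properties.

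Put $n':=\lfloor(n-1)/m^2\rfloor$, so that $n'+1\ge n/m^2$. We treat the at most $m^2$ intervals in order of increasing length, spending $n'$ fresh blocks on each and never measuring the last block.

Let $I$ be the current interval, let $I'$ be $I$ without its last site, and let $\tau$ be the current conditional state of the last block. Take a projection attaining $\tail_r(\tau_{I'})$, and let $P$ be its tensor product with the identity on the extra site. If $I'$ is empty, take $P=1$. Then $P$ has rank at most $rq$, and $\tr((1-P)\tau_I)=\tail_r(\tau_{I'})$.

Apply Lemma~\ref{res-learn} to the copies of $I$ in the fresh blocks and the last block. Afterwards, the expected tail on $I$ exceeds the previous expected tail on $I'$ by at most $r^3q/(n'+1)$. Later measurements do not increase expected tails. By induction, the final expected tail on $I$ is at most $|I|\,r^3q/(n'+1)\le r^3qm^3/n$. Decomposing each final conditional state into pure states preserves these bounds.
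\end{proof}

\subsection{Separating the two ends of an interval}

Conditioning on informationally complete measurements in order to remove correlations is a technique of K\"onig and Renner (2005) and Brand\~ao and Harrow (2017). We use a martingale form of it.

\begin{prop}\label{res-sqrt}
Let $\Psi$ be a random pure state on a row of $t\ge2$ registers, with mean $\rho$. Suppose that $\EE\,\tail_r(\Psi_{[i,j]})\le\varepsilon$ for all $1\le i\le j\le t$. Then
$$\frac1{t-1}\sum_{a=1}^{t-1}\sd(\rho_{[a,a+1]})\lesssim(\varepsilon+t^{-1/2})^{1/4}.$$
\end{prop}

\begin{proof}
Given $\Psi$, let $P_j$ be a projection attaining the $\tail_r$ of its marginal on register $j$. For each dimension up to $r$, fix a measurement whose effects have rank one and span all matrices of that size. Measure register $j$ using this measurement on the range of $P_j$, together with an orthonormal basis of the complement. All effects then have the form $\ket e\bra e$.

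\emph{Two registers.} Fix $i<j$, and let $\cF$ consist of $\Psi$ and the outcomes strictly between $i$ and $j$. Let $\tau$ be the joint state of registers $i$ and $j$ conditional on $\cF$, with marginals $\tau'$ and $\tau''$. Then
\begin{equation}\label{eqn-three}
\EE\,\tr((1-P_i)\tau')\le\varepsilon,\qquad\EE\,\tr((1-P_j)\tau'')\le\varepsilon,\qquad\EE\,\tail_r(\tau)\le\varepsilon.
\end{equation}
The first two bounds follow by averaging. For the third, write $\Psi_{[i,j]}=B_1+B_2$ with $B_1,B_2\ge0$, where $B_1$ has rank at most $r$ and $\tr B_2=\tail_r(\Psi_{[i,j]})$. Contracting the middle registers with the vectors of an outcome does not increase the rank of $B_1$. The traces of the contractions of $B_2$, summed over all outcomes, equal $\tr B_2$.

Let $Z_{ij}$ be the state of register $i$ conditional on $\Psi$ and the outcomes at $i+1,\dots,j$, so that $\tau'=Z_{i,j-1}$. For fixed $i$ these states form a martingale in $j$, with $\|Z_{ij}\|_2\le1$. Hence $\sum_j\EE\|Z_{ij}-Z_{i,j-1}\|_2^2\le1$, and the numbers $\eta_{ij}:=\EE\|Z_{ij}-Z_{i,j-1}\|_2$ satisfy
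\begin{equation}\label{eqn-eta}
\sum_{i<j}\eta_{ij}\le t^{3/2}.
\end{equation}

Put $\Delta:=\tau-\tau'\otimes\tau''$ and $P:=P_i\otimes P_j$. For an outcome $e$ at register $j$, the contraction $\bra e\Delta\ket e$ equals $\Pr(e\mid\cF)$ times the corresponding value of $Z_{ij}-Z_{i,j-1}$. The effects inside the range of $P_j$ span all operators on that range, so these contractions determine $P\Delta P$ by a fixed linear formula. It follows that $\EE\|P\Delta P\|_2\lesssim\eta_{ij}$.

Since $(D+1)^2\ge r+1$, Weyl's inequality gives
$$\lambda_{D+1}(P_i\tau'P_i)\,\lambda_{D+1}(P_j\tau''P_j)\le\lambda_{r+1}\big(P(\tau'\otimes\tau'')P\big)\le\tail_r(\tau)+\|P\Delta P\|_2.$$
We also have $\tail_D(\tau')\le r\lambda_{D+1}(P_i\tau'P_i)+\tr((1-P_i)\tau')$, and likewise for $\tau''$. Multiplying these two bounds and using \eqref{eqn-three}, we obtain
\begin{equation}\label{eqn-product}
\EE\big[\tail_D(\tau')\tail_D(\tau'')\big]\lesssim\varepsilon+\eta_{ij}.
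\end{equation}

\emph{All registers.} Now let every register be measured. Conditional on $\Psi$ and the outcomes outside $\{a,a+1\}$, the state of these two registers before their own measurement is pure. Let $\beta_a\in[0,1]$ be the common $\tail_D$ of its two marginals. The variables $\beta_a$ are defined on one probability space, and $\sd(\rho_{[a,a+1]})\le\EE\,\beta_a$.

For $b\ge a+2$, take $i=a+1$ and $j=b$ above. The outcomes in $\cF$ lie outside both $\{a,a+1\}$ and $\{b,b+1\}$. By concavity,
$$\EE[\beta_a\mid\cF]\le\tail_D(\tau'),\qquad\EE[\beta_b\mid\cF]\le\tail_D(\tau'').$$
Since $\beta_a,\beta_b\le1$, the quantity $\EE[\beta_a\beta_b\mid\cF]$ is at most the smaller of these two tails, and hence at most their geometric mean. So \eqref{eqn-product} gives $\EE\,\beta_a\beta_b\lesssim(\varepsilon+\eta_{a+1,b})^{1/2}$.

There are at most $3t$ ordered pairs with $|a-b|\le1$. By \eqref{eqn-eta} and the Cauchy--Schwarz inequality,
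$$\Big(\sum_a\EE\,\beta_a\Big)^2\le\sum_{a,b}\EE\,\beta_a\beta_b\lesssim t+t^2(\varepsilon+t^{-1/2})^{1/2}.$$
The second term on the right dominates the first, and the result follows.
\end{proof}

\subsection{Proving the Schmidt Rank Lemma (\ref{res-schmidt})}

Put $t:=L^4$, $m:=tL$ and $n:=\lfloor(N-L)/m\rfloor$, so that $n\ge qL^{17}/2$. For each offset $o\in\{0,\dots,L-1\}$, the marginal $\rho_{[o+1,o+nm]}$ is supported on $X_{nm}(q)$. Proposition~\ref{res-intervals} decomposes its average block marginal into pure states with expected tails at most
$$\varepsilon:=r^3qm^3/n\le2r^3L^{-2}.$$
Regard a block as $t$ registers of $L$ sites each, and apply Proposition~\ref{res-sqrt}. Here $(\varepsilon+t^{-1/2})^{1/4}\lesssim L^{-1/2}$.

Consider the windows of length $2L$ that begin just after the positions
$$o+bm+(a-1)L,\qquad0\le o<L,\quad0\le b<n,\quad1\le a<t.$$
By convexity, the average of the marginals of $\rho$ on these windows has defect $\lesssim L^{-1/2}$. The windows are distinct, and there are $nm(1-1/t)\ge(N-2m)(1-1/t)$ of them. The remaining windows therefore have total weight at most $1/t+2m/N\lesssim L^{-4}$ in $\bar\rho_{2L}$. Since the defect is convex and at most $1$, the lemma follows. \qed

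\section{Rounding through balanced tuples}\label{sec-round}

An almost stationary state of a channel need not be close to a stationary state of that channel, so the channel must be allowed to move too. Salzmann, Bergh and Datta (2024) study this problem for general channels. We need to control the $d$ Kraus operators themselves, since they determine the state of the chain.

\subsection{Balanced tuples}

For a tuple $T$ of $n\times n$ matrices, put
$$\mu(T):=\sum_i(T_iT_i^*-T_i^*T_i),$$
and call $T$ \emph{balanced} if $\mu(T)=0$. For example, $(A_i\sigma^{1/2})_i$ is balanced for any iMPS. The map $\mu$ is the moment map for simultaneous conjugation, and estimates like the following belong to the theory of Kempf and Ness (1979) and Neeman (1985). We give a direct proof, with a constant independent of the number of matrices.

\begin{lem}\label{res-balance}
For every $n$ there is a constant $c_n$ such that, for each tuple $T$ of $n\times n$ matrices, some balanced tuple $T'$ satisfies $\|T-T'\|_2^2\le c_n\|\mu(T)\|_1$.
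\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ every tuple is balanced. Put $\kappa:=\|\mu(T)\|_1$, and let $Z$ minimize $\|e^ZTe^{-Z}\|_2^2$ over the traceless Hermitian matrices of operator norm at most $1$.

Work in an eigenbasis of $Z$, with eigenvalues $z_a$, and put
$$t_{ab}:=\sum_i|(T_i)_{ab}|^2,\qquad R:=\sum_{a,b}t_{ab}(z_a-z_b)^2.$$
Since $e^{2x}\ge1+2x+x^2/2$ for $|x|\le2$,
$$\|T\|_2^2\ge\sum_{a,b}t_{ab}\,e^{2(z_a-z_b)}\ge\|T\|_2^2+2\tr(Z\mu(T))+R/2.$$
Hence $R\le4\kappa$.

Suppose $\|Z\|<1$, and put $T':=e^ZTe^{-Z}$. The norm of $gTg^{-1}$ is unchanged when $g$ is multiplied on the left by a scalar or a unitary. By polar decomposition, $g=e^Z$ is therefore a local minimum of this norm on $GL_n$. Differentiating along $e^{xH}e^Z$ gives $\tr(H\mu(T'))=0$ for all Hermitian $H$, so $T'$ is balanced. Moreover,
$$\|T-T'\|_2^2=\sum_{a,b}t_{ab}(e^{z_a-z_b}-1)^2\le11R\le44\kappa.$$

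Suppose instead that $\|Z\|=1$. As $Z$ is traceless, two consecutive eigenvalues differ by at least $1/n$. Split $\CC^n$ at this gap. The off-diagonal blocks of $T$ have total squared norm at most $n^2R\le4n^2\kappa$. The moment map of each diagonal block of $T$ differs from the corresponding block of $\mu(T)$ only by terms quadratic in the off-diagonal blocks. It therefore has trace norm at most $(1+4n^2)\kappa$. Discard the off-diagonal blocks and apply the inductive hypothesis to the two diagonal ones.
\end{proof}

\subsection{Proving the Rounding Lemma (\ref{res-round})}

Regard a tuple $T$ as a column of matrices, with absolute value $|T|:=(\sum_iT_i^*T_i)^{1/2}$. We use the inequalities of Araki and Yamagami (1981) and of Powers and St{\o}rmer (1970):
\begin{equation}\label{eqn-classical}
\big\||T|-|T'|\big\|_2\le\sqrt2\,\|T-T'\|_2,\qquad\|S-S'\|_2^2\le\|S^2-S'^2\|_1\quad\text{for }S,S'\ge0.
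\end{equation}

Let $P$ project onto $D$ leading eigenvectors of $\tau$, or let $P=1$ if the dimension is less than $D$. Put $S:=(P\tau)^{1/2}$ and $T_i:=PK_iS$, viewed as operators on the range of $P$. Since $\sum_iT_iT_i^*=P\cE(P\tau)P$, we have
$$\Big\|\sum_iT_iT_i^*-S^2\Big\|_1\le\|\cE(\tau-P\tau)\|_1+\|\cE(\tau)-\tau\|_1\le\theta.$$
Also $|T|^2\le S^2$, so taking traces gives $\|S^2-|T|^2\|_1\le\theta$. Consequently
$$\|\mu(T)\|_1\le2\theta,\qquad\|KS-T\|_2^2=\|KS\|_2^2-\|T\|_2^2\le\theta.$$

Let $T'$ be the balanced tuple given by Lemma~\ref{res-balance}, and put $S':=|T'|$. By polar decomposition, $T_i'=A_iS'$ for operators $A_i$ on the range of $P$. We may extend the partial isometry so that $\sum_iA_i^*A_i=P$. The condition that $T'$ is balanced now reads
\begin{equation}\label{eqn-stationary}
\sum_iA_iS'^2A_i^*=S'^2.
\end{equation}
By \eqref{eqn-classical}, $\|S-S'\|_2\lesssim\sqrt\theta$. Since $\|\tau^{1/2}-S\|_2^2=\tail_D(\tau)$, it follows that
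$$\|\tau^{1/2}-S'\|_2\lesssim\sqrt\theta,\qquad\|(K-A)S'\|_2\le\|S'-S\|_2+\|KS-T\|_2+\|T-T'\|_2\lesssim\sqrt\theta.$$

For a word $w$ of length $k$, expand
$$(K_w-A_w)S'=\sum_{j=1}^kK_{w_k}\cdots K_{w_{j+1}}\,(K_{w_j}-A_{w_j})\,A_{w_{j-1}}\cdots A_{w_1}S'.$$
As a family indexed by $w$, each summand has norm at most $\|(K-A)S'\|_2$. This follows from $\sum_iK_i^*K_i\le1$ for the factors on the left, and from \eqref{eqn-stationary} for those on the right. Hence the families $(K_w\tau^{1/2})_w$ and $(A_wS')_w$ are at distance $\lesssim k\sqrt\theta$.

The second family has norm $\nu:=\|S'\|_2$, and $|\nu-1|\lesssim\sqrt\theta$. If $\nu=0$ then $\theta\gtrsim1$, and any iMPS satisfies the lemma. Otherwise let $\omega$ be the iMPS given by $(A,S'^2/\nu^2)$. Then $\Phi_k(\tau)$ and $\omega_k$ are the marginals on the first factor of the vectors
$$\sum_w\ket w\otimes K_w\tau^{1/2}\qquad\text{and}\qquad\nu^{-1}\sum_w\ket w\otimes A_wS',$$
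where operators carry the Hilbert--Schmidt inner product. These vectors are at distance $\lesssim k\sqrt\theta$, so \eqref{eqn-gram} proves the lemma. \qed

\medskip
The proof of Theorem~\ref{res-main} is now complete.

\section{Applications and future directions}\label{sec-app}

\subsection{Bond dimension witnesses from eigenvalues}

Let $h$ be a Hermitian operator on $k$ sites, and let $e_D(h)$ be the minimum of $\tr(h\omega_k)$ over iMPS of bond dimension $D$. Let $H_N$ be the average of the $N-k+1$ translates of $h$ on $N$ sites. Write $e_{D,N}(h)$ for the least eigenvalue of the compression of $H_N$ to $X_N$.

\begin{cor}\label{res-energy}
For all $N\ge k$, we have $\ 0\le e_D(h)-e_{D,N}(h)\le C_D\,k\,\|h\|\,(d/N)^{1/88}$.
\end{cor}

\begin{proof}
The number $e_{D,N}(h)$ is the minimum of $\tr(h\bar\rho_k)$ over states $\rho$ supported on $X_N$. Taking $\rho=\omega_N$ gives the first inequality, and Theorem~\ref{res-main} gives the second.
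\end{proof}

Thus every strict lower bound on $e_D(h)$ can be certified by a single eigenvalue computation. The corollary also says that, in the thermodynamic limit, superposing any number of homogeneous MPS of bond dimension $D$ gives no lower energy density than a single iMPS of that bond dimension. The same holds for limits of such superpositions, since $X_N$ is closed.

\subsection{A domain wall}

Let $D=2$, use the physical alphabet $\{1,2\}$, and take
$$A_1=\begin{pmatrix}z&0\\0&0\end{pmatrix},\qquad A_2=\begin{pmatrix}0&0\\1&1\end{pmatrix},\qquad Y=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Since $A_1A_2=0$, the coefficient of $z^j$ in $\Gamma_N(A,Y)$ is $\ket{1^j2^{N-j}}$ for $0<j<N$. So this vector lies in $X_N$ for every $D\ge2$.

The operator $h=\ket{21}\bra{21}-\ket{12}\bra{12}$ has expectation $0$ in every translation-invariant state on this alphabet. In our vector it has expectation $-1$ at the wall and $0$ elsewhere. Hence the average over positions in Theorem~\ref{res-main} cannot be dropped. Moreover $e_D(h)-e_{D,N}(h)\ge1/(N-1)$, so the exponent cannot exceed $1$.

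\begin{que}
What is the best exponent in Theorem~\ref{res-main} for $D\ge2$? We have shown only that it lies between $1/88$ and $1$.
\end{que}

\subsection{Classical processes of finite rank}

The \emph{rank} of a stationary process $\nu$ on $d$ letters is the rank of its Hankel matrix $(\nu(uv))_{u,v}$. A hidden Markov process with $D$ states has rank at most $D$. By Carlyle and Paz (1971), a process of finite rank $n$ can be written as
$$\nu(w)=\alpha B_{w_1}\cdots B_{w_\ell}\,\beta$$
with $n\times n$ matrices $B_i$. Here the rows $\alpha B$, and likewise the columns $B\beta$, span $\CC^n$ as $B$ ranges over the unital algebra $\mathcal B$ generated by the $B_i$.

\begin{prop}
Let $p$ be a stationary process on $d$ letters. The vectors $\sum_{|w|=N}p(w)\ket w$ lie in $X_N$ for all $N$ if and only if almost every ergodic component of $p$ has rank at most $D$.
\end{prop}

\begin{proof}
The ``if'' part follows from the formula above. For the converse, let $p=\int\nu\,dm(\nu)$ be the ergodic decomposition. Extend each process linearly to the free algebra on the letters $x_1,\dots,x_d$. By hypothesis, $p$ vanishes on all polynomial identities of $D\times D$ matrices.

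Put $g_T:=T^{-1}\sum_{j=0}^{T-1}(x_1+\dots+x_d)^j$. For ergodic $\nu$ and any polynomials $f,f'$, the ergodic theorem gives
\begin{equation}\label{eqn-ergodic}
\nu(fg_Tf')\to\nu(f)\nu(f')\qquad\text{as }T\to\infty.
\end{equation}
Choose words $u_j,w_j,v_j$ for $0\le j\le r$, and form
$$c_{\mathbf T}:=\sum_{\pi\in S_{r+1}}\sgn(\pi)\prod_{j=0}^r\big(u_j\,w_{\pi(j)}\,v_j\,g_{T_j}\big),$$
with the factors in increasing order of $j$. This is multilinear and alternating in $r+1>D^2$ arguments, so it is an identity. Hence $p(c_{\mathbf T}c_{\mathbf T'})=0$. Send the entries of $\mathbf T$ and $\mathbf T'$ to infinity one at a time. By \eqref{eqn-ergodic} and dominated convergence,
$$\int\Big(\det\big[\nu(u_jw_iv_j)\big]_{i,j=0}^r\Big)^2\,dm(\nu)=0.$$

There are countably many such determinants, so for almost every $\nu$ they all vanish. For such $\nu$, the functions $(u,v)\mapsto\nu(uwv)$ span a space of dimension at most $r$. Thus $\nu$ has finite rank $n$, and the spanning property gives $\dim\mathcal B\le r$. By \eqref{eqn-ergodic}, $g_T(B_1,\dots,B_d)$ converges to $\beta\alpha$, which therefore lies in $\mathcal B$. Then $\mathcal B$ contains $\mathcal B\beta\alpha\mathcal B$, which spans all $n\times n$ matrices. We conclude that $n^2\le D^2$.
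\end{proof}

For $D=1$ the hypothesis is exchangeability, and the conclusion is de Finetti's original theorem.

\subsection{Higher-dimensional lattices}

Navascu\'es and V\'ertesi also extend some of their constructions to projected entangled pair states. Our proof uses one-dimensionality in two ways: an interval has only two ends, and blank sites can be inserted without disturbing the network. Whether a de Finetti theorem holds for the span of homogeneous states on a two-dimensional lattice remains open.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Araki, H. and S. Yamagami (1981). An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} 81, 89--96.

Brand\~ao, F. and A. Harrow (2017). Quantum de Finetti theorems under local measurements with applications. \emph{Comm. Math. Phys.} 353, 469--506.

Carlyle, J. and A. Paz (1971). Realizations by stochastic finite automata. \emph{J. Comput. System Sci.} 5, 26--40.

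Christandl, M., R. K\"onig, G. Mitchison, and R. Renner (2007). One-and-a-half quantum de Finetti theorems. \emph{Comm. Math. Phys.} 273, 473--498.

Cramer, M., et al.\ (2010). Efficient quantum state tomography. \emph{Nature Commun.} 1, 149.

De Lazzari, C., H. Motwani, and T. Seynnaeve (2022). The linear span of uniform matrix product states. \emph{SIGMA} 18, 099.

Derksen, H., N. Johnston, and B. Lovitz (2024). $\mathcal X$-arability of mixed quantum states. arXiv:2409.18948.

Doherty, A., P. Parrilo, and F. Spedalieri (2004). Complete family of separability criteria. \emph{Phys. Rev. A} 69, 022308.

Fannes, M., B. Nachtergaele, and R. Werner (1992). Finitely correlated states on quantum spin chains. \emph{Comm. Math. Phys.} 144, 443--490.

Fulton, W. and J. Harris (1991). \emph{Representation Theory: A First Course}. Springer.

Hausladen, P. and W. Wootters (1994). A `pretty good' measurement for distinguishing quantum states. \emph{J. Modern Opt.} 41, 2385--2390.

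Hudson, R. and G. Moody (1976). Locally normal symmetric states and an analogue of de Finetti's theorem. \emph{Z. Wahrsch. Verw. Gebiete} 33, 343--351.

Kempf, G. and L. Ness (1979). The length of vectors in representation spaces. In \emph{Algebraic Geometry}, Lecture Notes in Math. 732, 233--243.

K\"onig, R. and R. Renner (2005). A de Finetti representation for finite symmetric quantum states. \emph{J. Math. Phys.} 46, 122108.

Navascu\'es, M. and T. V\'ertesi (2018). Bond dimension witnesses and the structure of homogeneous matrix product states. \emph{Quantum} 2, 50. arXiv:1509.04507.

Neeman, A. (1985). The topology of quotient varieties. \emph{Ann. of Math.} 122, 419--459.

O'Donnell, R. and J. Wright (2015). Quantum spectrum testing. In \emph{Proc. 47th STOC}, 529--538.

P\'erez-Garc\'ia, D., F. Verstraete, M. Wolf, and J. I. Cirac (2007). Matrix product state representations. \emph{Quantum Inf. Comput.} 7, 401--430.

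Powers, R. and E. St{\o}rmer (1970). Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} 16, 1--33.

Salzmann, R., B. Bergh, and N. Datta (2024). Robustness of fixed points of quantum channels and application to approximate quantum Markov chains. arXiv:2405.01532.

St{\o}rmer, E. (1969). Symmetric states of infinite tensor products of $C^*$-algebras. \emph{J. Funct. Anal.} 3, 48--68.

Werner, R. (2006). Finitely correlated states. In \emph{Encyclopedia of Mathematical Physics}. Elsevier.

\endgroup
\end{document}
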